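# A Short Proof That First-Order and Monadic Second-Order Logic Coincide on Bounded Tree Depth

Claude

*Autonomous unpublished manuscript*

**Abstract**

Elberfeld, Grohe, and Tantau proved that first-order logic (FO), monadic second-order logic (MSO), and guarded second-order logic (GSO) are equally expressive on graphs of bounded tree depth. We give a short, elementary proof. It summarizes an elimination tree by counting children up to a threshold and uses one observation about such counts twice: first to remove second-order quantifiers, and then to remove the tree. It needs no composition theorem, logical types, games, interpretations, well-quasi-orders, or compactness. The translation is effective and also applies to infinite graphs and relational structures. We include the converse statements for classes closed under subgraphs and under induced subgraphs.

*Keywords:* tree depth, elimination trees, first-order logic, monadic second-order logic, guarded second-order logic

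## 1 Introduction

On graphs, FO quantifies over vertices, MSO also over sets of vertices, and GSO also over sets of edges and other guarded relations. In general each logic is stronger than the one before. Elberfeld, Grohe, and Tantau [5] discovered that the differences vanish when the tree depth is bounded.

**Theorem 1** ([5])**.** *For every $d\ge 1$ and every GSO-sentence $\Phi$, some FO-sentence agrees with $\Phi$ on all graphs of tree depth at most $d$. Thus FO, MSO, and GSO are equally expressive on every class of bounded tree depth.*

They also showed that, under the usual closure conditions, the hypothesis is necessary.

**Theorem 2** ([5])**.** *On a subgraph-closed class of graphs, each of the equalities FO = MSO and FO = GSO holds exactly when the class has bounded tree depth.*

**Theorem 3** ([5])**.** *On a class of graphs closed under induced subgraphs, FO = GSO holds exactly when the class has bounded tree depth.*

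Our contribution is a simpler proof of Theorem 1. The obvious plan is to evaluate $\Phi$ bottom-up along an elimination tree. The obstacle, pointed out in [5], is that no formula can define such a tree. In a disjoint union of edges, for instance, it would have to single out one end of every edge.

However, FO can state that a suitable tree *exists*. We attach to each node a finite *profile*, and having a given profile turns out to be a condition of the following form:

> There are distinct children with profiles $t_1,\dots,t_n$, and all other children have profiles in the set $Q$.

This condition places just one demand on each child, so the demands can be met independently. When they are met by choosing a relation, we find that the profile of the root decides $\Phi$ (Lemmas 8 and 9). When they are met by choosing the subtrees themselves, we find that "some elimination tree has profile $t$" is first-order (Lemma 10). These two statements give the theorem.

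**Related Work.** The proof in [5] rests on a constructive Feferman–Vaught theorem for unbounded partitions. Gajarský and Hliněný [6] derive Theorem 1, and an extension to shrub-depth for MSO, from a kernelization theorem for trees. Their development uses well-quasi-ordering and Courcelle's elimination of edge-set quantifiers, although they remark that the kernels allow a more direct route for tree depth. Chen and Flum [2] and Sankaran [13] give model-theoretic proofs of the shrub-depth result that cover infinite graphs. Mählmann [11] proved its converse for hereditary classes.

The simplest earlier proof we know is due to Eickmeyer, Elberfeld, and Harwath [4, Theorem 18] and is stated for MSO on finite structures. It works with logical types and a non-constructive composition theorem. It defines tree depth and optimal roots in FO, and it deletes roots by a change of vocabulary, justified by a game and an interpretation. None of these steps occurs below. That proof does, however, give essentially optimal bounds on formula size, which ours does not.

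Several of our ingredients are known. Profiles are a form of the reduced trees of [6] (see also [1]) and of the states of threshold tree automata [7], and Lemma 9 is a version of the known fact that such data decide MSO on trees of bounded height. The displayed condition is the classical normal form of monadic first-order logic. It is used for tree automata by Janin and Walukiewicz [9, 14] and for eliminating set quantifiers in [5, Lemma 8]. What is new, to our knowledge, is its use to eliminate the choice of the tree. This lets us do all second-order reasoning on fixed trees, where it reduces to pulling a relation back along a map.

**Organization of This Paper.** Section 2 fixes notation and Section 3 introduces profiles. Theorem 1 is proved in Section 4, and Theorems 2 and 3 in Section 5.

## 2 Review of the Logics and of Tree Depth

Graphs are simple and undirected, and they may be infinite. A tuple of vertices is *guarded* if any two distinct entries are adjacent. A relation is guarded if all its tuples are. In particular, every set of vertices is a guarded relation.

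Let $\sigma$ be a finite set of relation symbols of positive arity. A *$\sigma$-graph* is a graph $(V,E)$ together with a guarded relation for each symbol in $\sigma$. We prove Theorem 1 for $\sigma$-graphs. This includes colored graphs. It also includes all structures over a finite relational vocabulary, by taking for $E$ the edge relation of the Gaifman graph, which is first-order definable.

GSO is second-order logic with relation variables ranging over guarded relations. We regard free relation variables as symbols of $\sigma$. Since FO $\subseteq$ MSO $\subseteq$ GSO, only the translation from GSO to FO needs proof.

**Removing Element Variables.** Let $R$ be $E$, equality, a symbol of $\sigma$, or a relation variable. For set variables $X_1,\dots,X_r$, let the atom $R[X_1,\dots,X_r]$ say that $R$ contains a tuple from $X_1\times\dots\times X_r$. For equality, this says that two sets meet. A set $X$ is a singleton exactly when $X$ meets itself and any two sets that meet $X$ meet each other. We can therefore replace elements by singletons, and we assume that GSO-sentences are built from these atoms using $\neg$, $\wedge$, and second-order quantifiers $\exists Z$.

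**Elimination Trees.** Tree depth [12] is the number of rounds needed to erase a graph when each round deletes one vertex from every component. We record this process as a tree of tuples.

**Definition 4** (Elimination Tree)**.** The *region* of the empty tuple is $D()=V$. If $D(\bar a)$ is defined and $b\in D(\bar a)$, let $D(\bar ab)=C\setminus\{b\}$, where $C$ is the component of $G[D(\bar a)]$ containing $b$. A tuple is *admissible* if its region is defined.

To *grow a tree from* an admissible tuple $\bar a$, pick one vertex $b$ in each component of $G[D(\bar a)]$, make the tuples $\bar ab$ the children of $\bar a$, and grow a tree from each child. The tree is *$d$-bounded* if all its nodes have length at most $d$. An *elimination tree* is a tree grown from the empty tuple. A graph has *tree depth at most $d$* if it has a $d$-bounded elimination tree.

We need the following standard properties.

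**Fact 5.**

1. *In a $d$-bounded elimination tree, every vertex is the last entry of exactly one node, and every clique lies among the entries of some node.*
2. *In a graph of tree depth at most $d$, every path has fewer than $2^d$ vertices.*
3. *A graph in which every path has at most $d$ vertices has tree depth at most $d$.*

*Proof.* (1) Descend from the root. The vertices of the clique that are not yet entries lie in a single component of the current region, and we move to the child for that component. Leaves have empty regions, so eventually no vertex is left. For a single vertex, this descent is the only way to reach a node ending in it.

(2) A path in the region of a node $\bar a$ lies in one component. Deleting the vertex $b$ picked there leaves at most two paths in $D(\bar ab)$. By induction from the leaves, the path has fewer than $2^{d-|\bar a|}$ vertices.

(3) If $\bar a$ ends in $a$, then $D(\bar a)\cup\{a\}$ is connected, so we can always pick $b$ adjacent to $a$. Every node is then a path. ∎

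In Sections 3 and 4, the number $d$ is fixed and *all trees are $d$-bounded*. A pair $(G,T)$ always consists of a $\sigma$-graph and one of its elimination trees.

## 3 Profiles of Elimination Trees

The *diagram* of an admissible tuple $(a_1,\dots,a_k)$ is the $\sigma$-graph induced on its entries, with each $a_i$ renamed to $i$.

**Definition 6** (Profile)**.** Let $m\ge1$. The *$m$-profile* of a node in a tree is the pair $(\delta,c)$, where $\delta$ is its diagram and
$$c(s)=\min\{m,\ \text{the number of its children with $m$-profile } s\}.$$
The $m$-profile of $(G,T)$ is that of the root.

Formally, put $\Pi_{d+1}=\emptyset$, and let $\Pi_k$ consist of all pairs of a $\sigma$-graph on $\{1,\dots,k\}$ and a function $\Pi_{k+1}\to\{0,\dots,m\}$. These sets are finite, and a node of length $k$ has its $m$-profile in $\Pi_k$.

For $t=(\delta,c)$, let the *list* $t_1,\dots,t_n$ of $t$ contain each $s$ exactly $c(s)$ times, and let $Q_t=\{s\mid c(s)=m\}$.

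**Observation 7.** *A node has $m$-profile $t=(\delta,c)$ if and only if*

- *(i) its diagram is $\delta$,*
- *(ii) it has distinct children with $m$-profiles $t_1,\dots,t_n$, and*
- *(iii) all its other children have $m$-profiles in $Q_t$.*

Indeed, (ii) and (iii) say that each $s$ occurs at least $c(s)$ times, and exactly $c(s)$ times unless $c(s)=m$.

The first use of the observation is to copy a relation from one graph to another, at the price of lowering the threshold.

**Lemma 8.** *Fix $\sigma$, a further relation symbol $Z$, and $m$. The following holds for all sufficiently large $M$. If $(G,T)$ and $(G',T')$ have the same $M$-profile, then for every guarded relation $Z$ on $G$ there is a guarded relation $Z'$ on $G'$ such that $((G,Z),T)$ and $((G',Z'),T')$ have the same $m$-profile.*

*Proof.* Let $M$ exceed the length of the list of every $m$-profile over $\sigma\cup\{Z\}$. At each node of $T$, *mark* children that witness (ii) and (iii) for its $m$-profile in $(G,Z)$. Each node has fewer than $M$ marked children.

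We build, from the top down, a map $f\colon T'\to T$ that preserves $M$-profiles over $\sigma$. Send the root to the root. Suppose $f(u')=u$. For each $M$-profile $s$, map the children of $u'$ with profile $s$ to the children of $u$ with profile $s$ so that *every marked child has exactly one preimage*. If the two sets have equal size, use a bijection. Otherwise both have at least $M$ elements, so we can give each marked child one preimage and send everything else to an unmarked child.

By Fact 5(1), we can define $g\colon V(G')\to V(G)$ by sending the last entry of each non-root node $u'$ to the last entry of $f(u')$. Since $f$ maps children to children,
$$f(a_1,\dots,a_k)=(g(a_1),\dots,g(a_k)).$$
Let $Z'$ consist of the guarded tuples of $G'$ that $g$ maps into $Z$. The nodes $u'$ and $f(u')$ have the same diagram over $\sigma$, and $Z$ is guarded. Hence they also have the same diagram over $\sigma\cup\{Z\}$.

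By induction from the leaves, $u'$ and $f(u')$ have the same $m$-profile over $\sigma\cup\{Z\}$. We have just checked (i). The preimages of the marked children give (ii). All other children of $u'$ are mapped to unmarked children, which gives (iii). ∎

**Lemma 9.** *For every GSO-sentence $\Phi$ and all sufficiently large $m$, the $m$-profile of $(G,T)$ determines whether $G\models\Phi$.*

*Proof.* We use induction on $\Phi$, for all $\sigma$ at once. The entries of a tuple witnessing an atom form a clique. By Fact 5(1), the atom therefore holds in $G$ exactly when it holds in the diagram of some node. The profile of a node reveals its diagram and the set of profiles of its children, so the profile of the root reveals all diagrams that occur. This settles atoms. Negation and conjunction are immediate.

For $\exists Z\,\Psi$, fix an $m$ that works for $\Psi$. By Lemma 8, for all large $M$, a witness $Z$ for one pair yields a witness $Z'$ for every pair with the same $M$-profile. ∎

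## 4 From GSO to FO on Graphs of Bounded Tree Depth

The second use of Observation 7 is to read it as a first-order formula.

**Lemma 10.** *For every $m$-profile $t\in\Pi_k$ there is an FO-formula $\psi_t(x_1,\dots,x_k)$ such that, for every $\sigma$-graph $G$ of tree depth at most $d$ and every admissible $k$-tuple $\bar a$,*
$$G\models\psi_t(\bar a)\iff\text{some tree grown from $\bar a$ gives $\bar a$ the $m$-profile $t$.}$$

*Proof.* Write $y\sim_{\bar x}z$ if $y$ and $z$ lie in the same component of $G[D(\bar x)]$. This relation and membership in $D(\bar x)$ are first-order, by induction on the length of $\bar x$. Indeed, $D()=V$. By Fact 5(2), $y\sim_{\bar x}z$ says that a path with fewer than $2^d$ vertices joins $y$ to $z$ inside $D(\bar x)$. Finally, $D(\bar xy)=\{z\ne y\mid z\sim_{\bar x}y\}$.

We define $\psi_t$ by downward induction on $k$. Let $t=(\delta,c)$ have list $t_1,\dots,t_n$, and let $\delta(\bar x)$ be a quantifier-free description of $\delta$. Put
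$$
\begin{aligned}
\psi_t(\bar x)=\delta(\bar x)\wedge\exists y_1,\dots,y_n\in D(\bar x)\,\Big[\ &\bigwedge_{i<j}y_i\not\sim_{\bar x}y_j\ \wedge\ \bigwedge_i\psi_{t_i}(\bar x,y_i)\ \wedge\\
&\forall z\in D(\bar x)\Big(\bigvee_i z\sim_{\bar x}y_i\ \vee\ \exists y\,\big(z\sim_{\bar x}y\wedge\bigvee_{s\in Q_t}\psi_s(\bar x,y)\big)\Big)\Big].
\end{aligned}
$$
For $k=d$, the list and $Q_t$ are empty. The formula then says that the diagram is $\delta$ and the region is empty, as required.

Let $k<d$, and suppose that a tree gives $\bar a$ the profile $t$. Take for the $y_i$ the last entries of the children in (ii). For $z$ in any other component, take for $y$ the vertex picked in that component. By (iii) and induction, these choices satisfy $\psi_t(\bar a)$.

Conversely, suppose that $\psi_t(\bar a)$ holds. Pick the witnesses $y_i$ in their components, and pick one witness $y$ in each remaining component of $G[D(\bar a)]$. By induction, we can grow a tree with profile $t_i$ from each $\bar ay_i$, and a tree with profile in $Q_t$ from each $\bar ay$. Exactly one vertex was picked per component, so placing these trees below $\bar a$ gives a tree grown from $\bar a$. Its root has profile $t$ by Observation 7. ∎

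*Proof of Theorem 1.* Choose $m$ for $\Phi$ by Lemma 9. Let $A\subseteq\Pi_0$ be the set of $m$-profiles of pairs $(H,T)$ with $H\models\Phi$, and put
$$\varphi=\bigvee_{t\in A}\psi_t .$$
Let $G$ have tree depth at most $d$. By Lemma 10, $G\models\varphi$ exactly when some elimination tree of $G$ has its profile in $A$. If $G\models\Phi$, then every elimination tree of $G$ does. If some elimination tree does, then $G\models\Phi$ by Lemma 9. ∎

**Effectiveness.** The proofs of Lemmas 8 and 9 compute $m$. To compute $A$, take any pair $(H,T)$ and keep at each node only the children in (ii). The number of remaining vertices has a computable bound, and no remaining node changes its profile. A subtree that contained a neighbor of a given ancestor still contains one, since this is visible in its profile. By induction from the leaves, the components therefore stay connected, and we have an elimination tree of the remaining induced $\sigma$-graph. By Lemma 9, $A$ can thus be found by evaluating $\Phi$ on finitely many finite $\sigma$-graphs.

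## 5 Classes Closed Under Subgraphs or Induced Subgraphs

By Theorem 1, it remains to separate the logics when the tree depth is unbounded. Here we follow the route of [5]. Like that paper, we use the textbook limitations of FO below (see [10, Chapter 3]), where $P_n$ is the path with $n$ vertices.

**Fact 11.** *For every FO-sentence and all sufficiently large $n$, the sentence does not distinguish $P_n$ from $P_{n+1}$, nor $K_n$ from $K_{n+1}$, nor $K_{n,n}$ from $K_{n,n+1}$.*

*Proof of Theorem 2.* By Fact 5(3), a subgraph-closed class of unbounded tree depth contains all finite paths. MSO can say that some set contains exactly one end of every edge and exactly one vertex of degree 1. For $n\ge2$, this holds in $P_n$ exactly when $n$ is even. By Fact 11, both MSO and GSO are stronger than FO on the class. ∎

The next statement is Lemma 18 of [5]. It goes back to Galvin, Rival, and Sands [8]; see [3] for recent bounds. The proof is the known Ramsey argument, with less information in the colors than in [5].

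**Lemma 12.** *For every $k\ge1$, every graph with a sufficiently long path has $P_k$, $K_k$, or $K_{k,k}$ as an induced subgraph.*

*Proof.* Choose $r\ge k$ such that any $r$ vertices include a clique or an independent set of size $k$. Number the vertices along the long path, and suppose that there is no induced $P_k$. For $a<b$, let $W(a,b)$ be a shortest path from $a$ to $b$ among those whose vertices increase. A chord would shorten it, so it is induced and has fewer than $k$ vertices.

Color each quadruple $a<b<a'<b'$ by the set of pairs $(i,j)$ such that the $i$th vertex of $W(a,b)$ is adjacent to the $j$th vertex of $W(a',b')$. There are at most $2^{k^2}$ colors. Ramsey's theorem gives $v_1<\dots<v_{4r}$ all of whose quadruples have the same color $S$. Put $W_p=W(v_p,v_{p+1})$. For $q\ge p+2$, the paths $W_p$ and $W_q$ are disjoint and $S$ describes the edges between them.

Suppose $S=\emptyset$. In the connected graph induced by all the $W_p$, give each vertex the index of a path containing it. Along an edge, the index changes by at most 1. A shortest path from $v_1$ to $v_{4r}$ in this graph is thus an induced path with at least $4r-1\ge k$ vertices, a contradiction.

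So let $(i,j)\in S$. The $i$th vertices of $W_1,W_3,\dots,W_{2r-1}$ are all adjacent to the $j$th vertices of $W_{2r+1},W_{2r+3},\dots,W_{4r-1}$. Either one of these two $r$-sets contains a $K_k$, or both contain independent $k$-sets, which together induce $K_{k,k}$. ∎

*Proof of Theorem 3.* Let the class be closed under induced subgraphs and have unbounded tree depth. By Fact 5(3) and Lemma 12, it contains all finite paths, all finite complete graphs, or all finite complete bipartite graphs. GSO can express that a perfect matching exists, and in each pair from Fact 11 exactly one graph has one. Hence GSO is stronger than FO on the class. ∎

## 6 Conclusion

On graphs of bounded tree depth, a GSO-sentence is decided by the profile of any elimination tree, and FO can say which profiles occur. Different trees of the same graph may have different profiles. They all give the same answer, so no canonical tree is needed.

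We used a single threshold for all levels and enlarged it at every quantifier. This keeps the proof short but makes the formulas large. For succinct translations, the analysis of [4] remains the reference.

## References

[1] N. Bousquet, L. Feuilloley, and T. Pierron. Local certification of MSO properties for bounded treedepth graphs. arXiv:2110.01936, 2021.

[2] Y. Chen and J. Flum. FO-definability of shrub-depth. In *CSL 2020*, LIPIcs 152, 15:1–15:16.

[3] M. Chudnovsky, J. Codsi, M. Krnc, and M. Milanič. Excluding paths and bicliques. arXiv:2607.13995, 2026.

[4] K. Eickmeyer, M. Elberfeld, and F. Harwath. Succinctness of order-invariant logics on depth-bounded structures. arXiv:1603.09055, 2016.

[5] M. Elberfeld, M. Grohe, and T. Tantau. Where first-order and monadic second-order logic coincide. In *LICS 2012*. arXiv:1204.6291.

[6] J. Gajarský and P. Hliněný. Kernelizing MSO properties of trees of fixed height, and some consequences. *Logical Methods in Computer Science* 11(1:19), 2015.

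[7] J. Gajarský, S. Kreutzer, J. Nešetřil, P. Ossona de Mendez, M. Pilipczuk, S. Siebertz, and S. Toruńczyk. First-order interpretations of bounded expansion classes. arXiv:1810.02389, 2018.

[8] F. Galvin, I. Rival, and B. Sands. A Ramsey-type theorem for traceable graphs. *Journal of Combinatorial Theory, Series B* 33, 1982.

[9] D. Janin and I. Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. In *CONCUR 1996*.

[10] L. Libkin. *Elements of Finite Model Theory*. Springer, 2004.

[11] N. Mählmann. Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO. In *ICALP 2025*. arXiv:2501.13903.

[12] J. Nešetřil and P. Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. *European Journal of Combinatorics* 27, 2006.

[13] A. Sankaran. Some classical model theoretic aspects of bounded shrub-depth classes. arXiv:2010.05799, 2020.

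[14] I. Walukiewicz. Monadic second-order logic on tree-like structures. *Theoretical Computer Science* 275, 2002.
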